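\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\title{The order of the packing exponent of generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{{\sf T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\LP}{LP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Let $V_1,\dots,V_n$ be nonzero even convex functions vanishing at the origin, and let $K_t=\{x\in\R^n:\sum_i V_i(x_i)\le t\}$. We show that the optimal lattice packing density of $K_1$, its optimal translative packing density, and its Cohn--Elkies bound all lie between $c\rho^{C}$ and $C\rho^{c}$, where $\rho=\vol K_1/\vol K_2$ and $c,C>0$ are absolute constants. This determines the order of the logarithm of the packing density for all these bodies, uniformly in the dimension and the shape.

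The packings come from skew-symmetric perturbations of the cubic lattice. The upper bound comes from a sum of squares inequality adapted to the marginals of the body.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How densely can equal balls be packed in $\R^n$ when $n$ is large? The Minkowski--Hlawka theorem provides lattice packings of density at least $2^{-n}$, and in 1929 Blichfeldt~\cite{Bl} proved that no packing has density above $(1+n/2)2^{-n/2}$. Both bounds have since been improved, but these two already show that the \emph{packing exponent} $\log(1/\delta)$, where $\delta$ is the optimal density, has order $n$.

For other convex bodies even the order of the packing exponent is usually unknown. The Minkowski--Hlawka bound holds for every centrally symmetric convex body, but it ignores the shape: it gives about $2^{-n}$ also for the cube, which tiles space. Rush and Sloane~\cite{RS}, Rush~\cite{Ru}, and Elkies, Odlyzko, and Rush~\cite{EOR} used codes to improve it exponentially for many bodies that are symmetric in the coordinate hyperplanes.

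Their bounds do not match the known upper bounds in order. This can be seen in the most studied case, the unit ball $B_p^n$ of $\ell_p^n$. For large fixed $p$ and $n\to\infty$, the packings in~\cite{EOR} have exponent of order $(n/p)\log\log p$. The upper bound of van der Corput and Schaake~\cite{CS} for $p\ge2$ is $(1+n/p)2^{-n/p}$, and its improvement by Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ} still has exponent of order $n/p$.

In this paper we find the order of the packing exponent for the whole class of generalized Orlicz balls. A \emph{Young function} is an even convex function $V\colon\R\to[0,\infty)$ with $V(0)=0$ that is not identically zero. Given Young functions $V_1,\dots,V_n$, put
\begin{equation}\label{eq:def}
F(x)=\sum_{i=1}^nV_i(x_i),\qquad K_t=\{x\in\R^n:F(x)\le t\},\qquad
\rho=\frac{\vol K_1}{\vol K_2}.
\end{equation}
The body $K=K_1$ is a \emph{generalized Orlicz ball}. The functions $V_i$ may differ from one another and may depend on $n$ in any way.

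We write $\delta_L(K)$ and $\delta_T(K)$ for the largest density of a lattice packing and of a translative packing of $K$. Further, $Q=[-1,1]^n$, $u_+=\max\{u,0\}$, and logarithms are natural. Our upper bound uses the theorem of Cohn and Elkies~\cite{CE}; see~\cite{LOV} for the version stated here.

\begin{theorem}[Cohn--Elkies]\label{thm:ce}
Let $K=-K$ be a convex body in $\R^n$. Let $f\colon\R^n\to\R$ be continuous and integrable, with Fourier transform $\widehat f\ge0$ and $\widehat f(0)>0$. If $f\le0$ outside the interior of $2K$, then
$\delta_T(K)\le f(0)\vol K/\widehat f(0)$.
\end{theorem}

We denote by $\LP(K)$ the infimum of the bounds obtained in this way.

\subsection{New bounds for lattice and translative packings}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n$ and every generalized Orlicz ball $K\subseteq\R^n$, with $\rho$ as in~\eqref{eq:def},
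\[
(\rho/e)^{2000}\le\delta_L(K)\le\delta_T(K)\le\LP(K)\le 5\cdot10^4\,\rho^{1/301}.
\]
\end{theorem}

Thus the three numbers
\[
1+\log(1/\delta_L(K)),\qquad 1+\log(1/\delta_T(K)),\qquad 1+\log(1/\rho)
\]
agree up to absolute constant factors. In this sense lattices are optimal, and the linear programming bound is sharp, throughout the class. We have not optimized the constants, and we do not determine the exact exponent. Table~\ref{tab} lists some examples.

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Body & Range & Order of $1+\log(1/\delta)$\\
\hline
$Q+rB_2^n$ & $0<r\le\sqrt n$ & $1+(nr)^{2/3}$\\
$Q+rB_1^n$ & $0<r\le n$ & $1+(nr)^{1/2}$\\
$\{x:\sum_i|x_i|^{p_i}\le1\}$ & $1\le p_i<\infty$ & $1+\sum_i1/p_i$\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Consequences of Theorem~\ref{thm:main}, valid for $\delta=\delta_L$ and for $\delta=\delta_T$. All implied constants are absolute.}
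\label{tab}
\end{table}

\subsubsection{Rounded cubes}
Let $q\in\{1,2\}$ and $V_i(x)=((|x|-1)_+/r)^q$, so that $K_t=Q+t^{1/q}rB_q^n$. Sorting points by the number $j$ of coordinates outside $[-1,1]$ gives
\[
\frac1\rho=\frac{\sum_j2^{j/q}c_j}{\sum_jc_j},\qquad c_j=\binom nj2^{n-j}r^j\vol B_q^j.
\]
The ratio $c_j/c_{j-1}$ has order $(n-j+1)\,r\,j^{-1-1/q}$. Put $j^*=(nr)^{q/(q+1)}\le n$. For suitable absolute constants $c$ and $C$, the ratio is at least $2$ when $j\le cj^*$ and at most $1/4$ when $j\ge Cj^*$. Hence $\frac12\,2^{\lfloor cj^*\rfloor/q}\le1/\rho\le2\cdot2^{\lceil Cj^*\rceil}$, which gives the first two rows.

\subsubsection{Mixed exponents}
For $V_i(x)=|x|^{p_i}$ the body $K_2$ is a diagonal image of $K_1$, and $\log(1/\rho)=(\log2)\sum_i1/p_i$. This gives the last row.

\subsection{Strategy of the proofs}

By Minkowski's theorem, a lattice of determinant $1$ has a nonzero point in $Q$. The lower bound rests on determining how far from $Q$ the nonzero points can be kept when the determinant is allowed to be somewhat larger.

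\begin{theorem}\label{thm:lattice}
Let $k$ be a positive integer and let $s_1,\dots,s_n\in(0,1]$ satisfy $\sum_is_i\le k$. There is a lattice $\Lambda\subseteq\R^n$ with $\det\Lambda\le e^{50k}$ such that
\[
\sum_{i=1}^n\frac{(|z_i|-1)_+}{s_i}\ge k\qquad\text{for all }z\in\Lambda\setminus\{0\}.
\]
\end{theorem}

Apart from the constant $50$ this is best possible. If $k\le n$ and all $s_i$ equal $k/n$, then no nonzero point of $\Lambda$ lies in the interior of $Q+(k^2/n)B_1^n$. Minkowski's theorem then gives $\det\Lambda\ge\binom nk(k^2/n)^k/k!\ge k^k/k!\ge2^{k-1}$.

In this case it is natural to try a sublattice of $(1+k/n)\Z^n$. It would have to miss every nonzero vector with fewer than $k$ nonzero entries, all equal to $\pm(1+k/n)$. By the Hamming bound its index would be at least $\binom n{\lfloor(k-1)/2\rfloor}$, and a factor $\log(n/k)$ would be lost in the exponent.

To avoid this loss we group the coordinates into $O(k)$ blocks and impose a code only on the block sums. Vectors with vanishing block sums are handled by a skew-symmetric perturbation. Parity forces their nonzero coordinates to move, and skew-symmetry forces some of them to move outward. The same step is repeated on smaller and smaller blocks.

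Two earlier ideas enter here. Combining codes of geometrically varying minimum distance is classical; see Barnes and Sloane~\cite{BS}. Matrices that cannot reverse the signs of all nonzero coordinates of a vector were used by Buys, Polak, and Zuiddam~\cite{BPZ} to construct lattice packings of cubes.

We prove Theorem~\ref{thm:lattice} in Section~\ref{sec:lattice}. In Section~\ref{sec:box} we enclose $K$ in a rounded box and deduce the lower bound.

The upper bound follows Blichfeldt's principle of showing that a set larger than $K$ contains few centers of a packing; compare Fejes T\'oth and Kuperberg~\cite{FK}. Blichfeldt's quadratic identity is replaced by an inequality that we prove in Section~\ref{sec:sos}. In Section~\ref{sec:lp} we turn it into a function for Theorem~\ref{thm:ce}.

\subsection{Future research}

The powers of $\rho$ in Theorem~\ref{thm:main} are far apart. What are the best powers as $\rho\to0$?

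Our upper bound concerns translates only. Does it remain true when rotations are allowed?

Finally, one would like to treat all bodies that are symmetric in the coordinate hyperplanes. Our methods do not decide whether the packing exponent of a product of $m$ circular discs has order $m$.

\section{Lattices that keep away from the cube}\label{sec:lattice}

In this section we prove Theorem~\ref{thm:lattice}. We may assume that $s_1\ge\dots\ge s_n$.

\subsection{Blocks}

Call an index $i$ \emph{light} if $s_i\le1/k$ and \emph{heavy} otherwise. The light indices form one \emph{class}. Two heavy indices belong to the same class if their weights $s_i$ lie in the same interval $(2^{-c-1},2^{-c}]$, $c=0,1,\dots$. There are at most $\lceil\log_2k\rceil\le k$ heavy classes.

Put $P_i=s_1+\dots+s_{i-1}\in[0,k)$ and $h_j=18^{-j}/6$ for $j\ge0$. Indices $i$ and $l$ lie in the same \emph{block of level $j$} if they are in the same class and $\lfloor P_i/h_j\rfloor=\lfloor P_l/h_j\rfloor$. Blocks are intervals of indices, each level refines the previous one, and for large $j$ all blocks are singletons. The number $m_j$ of blocks of level $j$ satisfies
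\begin{equation}\label{eq:mj}
m_j\le k/h_j+k\le7k\cdot18^j.
\end{equation}
If $\{i_0,\dots,i_1\}$ is a block of level $j$ with $i_0<i_1$, then
\begin{equation}\label{eq:block}
s_{i_0}+\dots+s_{i_1-1}<h_j.
\end{equation}
Since the weights decrease, every weight in such a block is less than $h_j$, and their sum is less than $2h_j$.

Let $\Sigma_j\colon\Z^n\to\Z^{m_j}$ send a vector to the list of its sums over the blocks of level $j$.

\subsection{The skew-symmetric perturbation}

If $i\ne l$ share a block of level $0$, let $j(i,l)$ be the largest level at which they share a block, and put
\[
S_{il}=\sgn(i-l)\,3^{j(i,l)}.
\]
All other entries of $S$ are zero, so $S^\tp=-S$. With $D=\diag(s_1,\dots,s_n)$, define
\[
A=I+D+DS.
\]

\begin{lemma}\label{lem:det}
We have $0<\det A\le e^{4k/3}$.
\end{lemma}

\begin{proof}
The matrix $A$ is similar to $I+D+D^{1/2}SD^{1/2}$. The symmetric part of this matrix is positive definite, so its determinant is positive. By~\eqref{eq:block},
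\[
\sum_ls_lS_{il}^2\le\sum_{j\ge0}9^j\cdot2h_j=\frac23.
\]
Its $i$-th row therefore has squared length at most $(1+s_i)^2+\frac23s_i\le e^{8s_i/3}$, and Hadamard's inequality finishes the proof.
\end{proof}

For $v\in\Z^n$ we write
\[
E(v)=\sum_{i=1}^n\frac{(|(Av)_i|-1)_+}{s_i}.
\]

\begin{lemma}\label{lem:excess}
Let $v\in\Z^n$ satisfy $E(v)<k$. Then $\|v\|_1\le E(v)$. If moreover $\Sigma_jv=0$, then $3^j\|v\|_1\le2E(v)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\{0,\pm1\}^n$ be the sign vector of $v$ and let $w=v-\sigma$. For $i$ in the support of $v$ put
\[
y_i=\frac{\sigma_i(Av)_i-1}{s_i}=\frac{|w_i|}{s_i}+|v_i|+\sigma_i(Sv)_i,
\]
and put $y_i=0$ for the other indices. Then $E(v)\ge\sum_i(y_i)_+$.

We first show that $w_i=0$ for light $i$. Let $M$ be the largest value of $|v_i|$ at a light index, and suppose that $M\ge2$. The matrix $S$ has no entries between light and heavy indices, so $\sum_{i\text{ light}}v_i(Sv)_i=0$. It follows that
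\[
M\,E(v)\ge\sum_{i\text{ light}}|v_i|y_i\ge M(M-1)k,
\]
contrary to $E(v)<k$.

Now let $l$ be heavy. All weights in its class exceed $s_l/2$. By~\eqref{eq:block}, its block of level $j$ contains at most $2h_j/s_l$ other indices, and so
\[
\sum_i|S_{il}|\le\sum_{j\ge0}3^j\,\frac{2h_j}{s_l}=\frac2{5s_l}.
\]
Hence $|\sigma^\tp Sw|\le\frac12\sum_l|w_l|/s_l$. Since $\sigma^\tp S\sigma=0$, we obtain
\begin{equation}\label{eq:sumy}
\sum_iy_i=\sum_i\frac{|w_i|}{s_i}+\|v\|_1+\sigma^\tp Sw\ge\|v\|_1+\frac12\sum_i\frac{|w_i|}{s_i}.
\end{equation}
This proves the first assertion.

Suppose that $\Sigma_jv=0$. Let $i$ be in the support of $v$ and let $B$ be its block of level $j$. We distinguish two cases.

If $|v_i|=1$, note that $S_{il}$ is constant as $l$ runs through any block of level $j$ other than $B$. Those blocks therefore contribute nothing to $(Sv)_i$. For $l\in B\setminus\{i\}$ the entry $S_{il}$ is an odd multiple of $3^j$, and $\sum_{l\in B\setminus\{i\}}v_l=-v_i$ is odd. So $(Sv)_i$ is an odd multiple of $3^j$, and $|y_i|\ge3^j-1$.

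If $|v_i|\ge2$, note that $B$ is not a singleton, because its sum vanishes. Hence $s_i<h_j$, and
\[
\frac{|w_i|}{2s_i}\ge\frac{|v_i|}{4h_j}\ge3^j|v_i|.
\]
In both cases $|y_i|+|v_i|+|w_i|/(2s_i)\ge3^j|v_i|$. Summing over $i$ and using~\eqref{eq:sumy} gives
\[
2E(v)\ge\sum_i|y_i|+\sum_iy_i\ge3^j\|v\|_1.\qedhere
\]
\end{proof}

\subsection{Codes on the block sums}

Put $d_j=6k\cdot3^{-j}$.

\begin{lemma}\label{lem:code}
There is a sublattice $L_j\subseteq\Z^{m_j}$ of index at most $\exp\bigl(k\,3^{-j}(20+24j)\bigr)$ that contains no nonzero vector $u$ with $\|u\|_1<d_j$. If $d_j\le1$, one can take $L_j=\Z^{m_j}$.
\end{lemma}

\begin{proof}
The last statement is clear, so let $d_j>1$. Let $N$ be the number of $u\in\Z^{m_j}$ with $\|u\|_1<d_j$. Then $N\ge d_j$. Choose a prime $p$ with $N<p\le2N$. Each of the $N-1$ nonzero vectors counted is nonzero modulo $p$, so a random linear form modulo $p$ vanishes on it with probability $1/p$. Some form thus vanishes on none of them. Its kernel $L_j$ has index at most $2N$.

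For $\tau=\frac12\,54^{-j}$ we have
\[
N\le\tau^{-d_j}\sum_{u\in\Z^{m_j}}\tau^{\|u\|_1}
=\tau^{-d_j}\Bigl(\frac{1+\tau}{1-\tau}\Bigr)^{m_j}\le\tau^{-d_j}e^{3\tau m_j}.
\]
By~\eqref{eq:mj} and $d_j>1$,
\[
\log(2N)\le k\,3^{-j}\bigl(12\log2+6j\log54+\tfrac{21}2\bigr)\le k\,3^{-j}(20+24j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $L=\{v\in\Z^n:\Sigma_jv\in L_j\text{ for all }j\}$ and $\Lambda=AL$. The logarithm of the index of $L$ is at most $k\sum_{j\ge0}3^{-j}(20+24j)=48k$. By Lemma~\ref{lem:det}, $\det\Lambda\le e^{50k}$.

Suppose that some nonzero $v\in L$ has $E(v)<k$. Let $j$ be the least level with $\Sigma_jv\ne0$. We apply the first assertion of Lemma~\ref{lem:excess} if $j=0$, and the second one at level $j-1$ otherwise. Either way $\|\Sigma_jv\|_1\le\|v\|_1<d_j$, which contradicts $\Sigma_jv\in L_j$.
\end{proof}

\section{Enclosing the body in a rounded box}\label{sec:box}

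In this section we prove the lower bound in Theorem~\ref{thm:main}. Put $\beta=1+\log(1/\rho)$.

\begin{lemma}\label{lem:box}
There are numbers $b_i>0$ and $s_i\in(0,1)$ such that
\[
\sum_is_i\le36\beta,\qquad\prod_i2b_i\le e^{25\beta}\vol K,
\]
and
\[
\sum_i\frac{(|x_i|/b_i-1)_+}{s_i}\le2\beta\qquad\text{for all }x\in K.
\]
\end{lemma}

\begin{proof}
Define $0<a_i<b_i$ by $\beta V_i(a_i)=1/2$ and $\beta V_i(b_i)=1$, and put $s_i=1-a_i/b_i$. By convexity,
\[
\frac{(|x|/b_i-1)_+}{s_i}=\frac{(|x|-b_i)_+}{b_i-a_i}\le2\beta V_i(x)\qquad(x\in\R).
\]
This gives the last assertion.

For the other two, consider
\[
Z_i(\lambda)=\int_\R e^{-\lambda V_i(x)}\,dx,\qquad
Z(\lambda)=\prod_iZ_i(\lambda)=\int_0^\infty\lambda e^{-\lambda t}\vol K_t\,dt.
\]
The function $t\mapsto\log\vol K_t$ is increasing, and it is concave by the Brunn--Minkowski inequality. Using monotonicity for $t\le2$ and concavity for $t\ge2$, we get $\vol K_t\le\rho^{-t}\vol K$ for all $t>0$. Therefore
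\begin{equation}\label{eq:Z}
Z(\beta)\le\beta\vol K\le e^\beta\vol K,\qquad\text{while}\qquad Z(2\beta)\ge e^{-2\beta}\vol K.
\end{equation}

Put
\[
u_i=\frac1{b_i}\int_0^{b_i}\bigl(1-e^{-\beta V_i(x)}\bigr)\,dx.
\]
Then $s_i/3\le(1-e^{-1/2})s_i\le u_i\le1-1/e$. Since $\beta V_i(x)\ge x/b_i$ for $x\ge b_i$, we have
\begin{equation}\label{eq:Zi}
2b_ie^{-2u_i}\le2b_i(1-u_i)\le Z_i(\beta)\le2b_i(1+1/e).
\end{equation}
Moreover,
\[
Z_i(\beta)-Z_i(2\beta)\ge2\int_0^{b_i}e^{-\beta V_i(x)}\bigl(1-e^{-\beta V_i(x)}\bigr)\,dx\ge\frac{2b_iu_i}e.
\]
It follows that $Z_i(2\beta)/Z_i(\beta)\le1-u_i/(e+1)\le e^{-u_i/4}$. Multiplying over $i$ and comparing with~\eqref{eq:Z} gives $\sum_iu_i\le12\beta$, and hence $\sum_is_i\le36\beta$. Finally, \eqref{eq:Zi} and~\eqref{eq:Z} give $\prod_i2b_i\le e^{24\beta}Z(\beta)\le e^{25\beta}\vol K$.
\end{proof}

Apply Theorem~\ref{thm:lattice} with these weights and $k=\lceil36\beta\rceil\le37\beta$. Since $k>2\beta$, the lattice $\Gamma=\diag(b_1,\dots,b_n)\Lambda$ meets $K$ only at the origin. So $2\Gamma$ is a packing lattice for $K$, and
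\[
\delta_L(K)\ge\frac{\vol K}{e^{50k}\prod_i2b_i}\ge e^{-1875\beta}\ge(\rho/e)^{2000}.
\]

\section{A sum of squares inequality for Young functions}\label{sec:sos}

For $V(x)=x^2$, Blichfeldt's argument rests on the identity
\[
V\Bigl(\frac{x-x'}2\Bigr)=\frac{\varphi(x)+\varphi(x')}2-\frac{xx'}2,\qquad\varphi=V/2.
\]
What matters is that the kernel $xx'$ is positive semidefinite and that $\varphi$ is smaller than $V$ by a constant factor. In this section we obtain such a saving for every Young function, on average over a given log-concave distribution. We use Pr\'ekopa's theorem~\cite{Pr} that marginals and convolutions of log-concave functions are log-concave.

\begin{lemma}\label{lem:sos}
Let $V$ be a Young function, and let $X$ be a random variable with an even log-concave density whose support is $[-R,R]$. There are a Borel function $\varphi\colon[-R,R]\to[0,\infty]$ and a Borel map $\psi$ from $\{\varphi<\infty\}$ to a separable real Hilbert space such that $\E\varphi(X)\le\frac{74}{75}\E V(X)$ and
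\begin{equation}\label{eq:sos}
V\Bigl(\frac{x-x'}2\Bigr)\le\frac{\varphi(x)+\varphi(x')}2-\langle\psi(x),\psi(x')\rangle
\end{equation}
whenever $\varphi(x)$ and $\varphi(x')$ are finite.
\end{lemma}

\begin{proof}
We first treat the function $U_t(x)=(|x|-t)_+$ with $0\le t<R$.

The function $G(u)=\E(|X|-u)_+$ is log-concave on $\R$, being a convolution of log-concave functions. It is differentiable, with $G'(u)=-\Pr(|X|>u)$. Put $w=-G(t)/G'(t)>0$. The tangent line of $\log G$ at $t$ gives
\begin{equation}\label{eq:G}
G(t+u)\le e^{-u/w}G(t)\qquad(u\in\R).
\end{equation}
Let $m(x)=\min\{U_t(x),w\}$, and let $\chi$ be the indicator function of $\{x:|x|>t-w\}$. With $\varepsilon=1/25$, define
\[
\varphi_t=U_t-\varepsilon m+\varepsilon^2w\chi\ge0,\qquad
\psi_t(x)=\frac1{2\sqrt w}\bigl(\sgn(x)\,m(x),\;m(x)-2\varepsilon w\chi(x)\bigr)\in\R^2.
\]
By~\eqref{eq:G},
\begin{align*}
\E m(X)&=G(t)-G(t+w)\ge(1-1/e)G(t),\\
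w\,\E\chi(X)&\le G(t-2w)\le e^2G(t).
\end{align*}
Since $\varepsilon(1-1/e)-\varepsilon^2e^2>1/75$, it follows that $\E\varphi_t(X)\le\frac{74}{75}\E U_t(X)$.

To prove~\eqref{eq:sos} for $U_t$, fix $x$ and $x'$. Write $m,\chi$ for the values at $x$ and $m',\chi'$ for those at $x'$, and put
\[
\Delta=\frac{U_t(x)+U_t(x')}2-U_t\Bigl(\frac{x-x'}2\Bigr).
\]
We claim that
\begin{equation}\label{eq:gap}
\Delta\ge\frac{(1+\sgn(xx'))\,mm'}{4w}+\frac\varepsilon2\bigl(m(1-\chi')+m'(1-\chi)\bigr).
\end{equation}
There are three cases.
\begin{enumerate}
\item[(i)] If $\chi'=0$, then $m'=0$ and the right-hand side is $\varepsilon m/2$. From $|x'|\le t-w$ we get $U_t((x-x')/2)\le\frac12(|x|-t-w)_+$, so $\Delta\ge m/2$. The case $\chi=0$ is symmetric.
\item[(ii)] If $\chi=\chi'=1$ and $xx'\le0$, the right-hand side is zero. We have $\Delta\ge0$ because $U_t$ is even and convex.
\item[(iii)] If $\chi=\chi'=1$ and $xx'>0$, assume that $|x|\ge|x'|$. Then $U_t((x-x')/2)\le U_t(x/2)\le U_t(x)/2$, so $\Delta\ge m'/2\ge mm'/(2w)$.
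\end{enumerate}
The right-hand side of~\eqref{eq:gap} equals
\[
\langle\psi_t(x),\psi_t(x')\rangle+\frac\varepsilon2(m+m')-\varepsilon^2w\chi\chi'.
\]
As $\chi\chi'\le(\chi+\chi')/2$, this proves~\eqref{eq:sos} for $U_t$, $\varphi_t$, and $\psi_t$. Taking $x=x'$ shows that $\|\psi_t(x)\|^2\le\varphi_t(x)$.

On $[-R,R]$, a general Young function can be written as $V=\int_{[0,R)}U_t\,d\nu(t)$, where $\nu([0,t])$ is the right derivative of $V$ at $t$. Put $\varphi=\int\varphi_t\,d\nu(t)$. If $\varphi(x)<\infty$, then $\psi(x)=(\psi_t(x))_t$ belongs to $L^2(\nu;\R^2)$. Integration over $t$ gives both assertions.
\end{proof}

\section{Construction of the auxiliary function}\label{sec:lp}

In this section we prove the upper bound in Theorem~\ref{thm:main}.

\subsection{A set larger than $K$}

Let $X$ be uniformly distributed in $K$. Each coordinate $X_i$ has an even log-concave density, so Lemma~\ref{lem:sos} applies to $V_i$ and $X_i$. Let $\Phi(a)$ be the sum of the resulting functions $\varphi$, evaluated at the coordinates of $a\in K$. Let $\psi(a)$ be the direct sum of the corresponding vectors. Then $\E\Phi(X)\le\frac{74}{75}$, and
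\begin{equation}\label{eq:Fsos}
F\Bigl(\frac{a-a'}2\Bigr)\le\frac{\Phi(a)+\Phi(a')}2-\langle\psi(a),\psi(a')\rangle
\end{equation}
whenever $\Phi(a)$ and $\Phi(a')$ are finite.

By Markov's inequality, $\Phi(X)\le\frac{149}{150}$ with probability at least $\frac1{149}$. So there is a compact set $W\subseteq K$ with
\[
\vol W\ge\frac{\vol K}{150}\qquad\text{and}\qquad\Phi\le\frac{149}{150}\text{ on }W.
\]
Taking $a=a'$ in~\eqref{eq:Fsos} shows that $\|\psi\|\le1$ on $W$. Put $\theta=1/301$ and
\[
M=(1-\theta)W+\theta K_2.
\]
By the Brunn--Minkowski inequality,
\begin{equation}\label{eq:M}
\vol M\ge(\vol W)^{1-\theta}(\vol K_2)^\theta\ge\frac{\rho^{-\theta}\vol K}{150}.
\end{equation}
For $x\in M$, let $a(x)$ be the lexicographically smallest $a\in W$ with $x-(1-\theta)a\in\theta K_2$. This defines a Borel map.

\begin{lemma}\label{lem:negative}
If $x,x'\in M$ and $F((x-x')/2)\ge1$, then
\[
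\langle\psi(a(x)),\psi(a(x'))\rangle\le-\frac1{300}.
\]
\end{lemma}

\begin{proof}
Call the inner product $H$. Write $x=(1-\theta)a(x)+\theta b$ and $x'=(1-\theta)a(x')+\theta b'$ with $b,b'\in K_2$. Then $(b-b')/2\in K_2$. Convexity of $F$ and~\eqref{eq:Fsos} give
\[
1\le F\Bigl(\frac{x-x'}2\Bigr)\le(1-\theta)\Bigl(\frac{149}{150}-H\Bigr)+2\theta.
\]
Hence $H\le\frac\theta{1-\theta}-\frac1{150}=-\frac1{300}$.
\end{proof}

\subsection{Verification of the Cohn--Elkies conditions}

Define $\Psi(x)=\bigl(\psi(a(x)),\,300^{-1/2}\bigr)$ for $x\in M$ and $\Psi(x)=0$ otherwise, and put
\[
f(z)=\int_{\R^n}\langle\Psi(x+z),\Psi(x)\rangle\,dx.
\]
The map $\Psi$ is square integrable and has compact support. Therefore $f$ is continuous and compactly supported, and $\widehat f=\|\widehat\Psi\|^2\ge0$.

If $z$ is not in the interior of $2K$, then $F(z/2)\ge1$. By Lemma~\ref{lem:negative} the integrand is then nonpositive, so $f(z)\le0$.

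The bound $\|\psi\|\le1$ gives $f(0)\le\frac{301}{300}\vol M$, and the last component of $\Psi$ gives $\widehat f(0)\ge(\vol M)^2/300$. By Theorem~\ref{thm:ce} and~\eqref{eq:M},
\[
\delta_T(K)\le\LP(K)\le\frac{301\vol K}{\vol M}\le301\cdot150\,\rho^{1/301}\le5\cdot10^4\,\rho^{1/301}.
\]
Together with Section~\ref{sec:box}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
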